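\documentclass[11pt]{article}

\usepackage[a4paper,top=100pt,bottom=100pt,left=30mm,right=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=-2pt, topsep=5pt}
\usepackage{titlesec}
\titleformat{\section}[block]{\normalsize\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}[block]{\normalsize\scshape}{\thesubsection}{1em}{}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\sdgon}{sdgon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\core}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
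\newtheorem{corintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{eartest}{Ear test}

\begin{document}
\title{\textbf{Recognizing Hyperelliptic Graphs in Linear Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodewes, Bodlaender, Cornelissen and van der Wegen proved that one can decide in $O(n\log n+m)$ time whether a multigraph with $n$ vertices and $m$ edges has divisorial, stable, or stable divisorial gonality at most two. Their proof uses three systems of reduction rules and a dynamic form of Courcelle's theorem.

We give a short, elementary proof that also lowers the running time to $O(n+m)$. The hyperelliptic involution has to reverse every ear of every ear decomposition. Hence one depth-first search produces the only candidate, and one comparison per ear tells whether it works. After a simple preprocessing step, this test handles all three notions of gonality.
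\end{abstract}

\section{Introduction}

\paragraph{Motivation} A hyperelliptic curve is a double cover of the projective line. Baker and Norine \cite{BN} transferred this notion to multigraphs, with trees in place of the line. Since hyperelliptic curves degenerate to hyperelliptic graphs \cite{Baker}, a recognition algorithm for the graphs can certify that a curve is not hyperelliptic. We show that the recognition problem needs nothing beyond depth-first search.

\paragraph{Different notions of graph gonality} Put chips on the vertices of a graph. A move selects a set of vertices and sends one chip over each edge that leaves it. The \emph{divisorial gonality} $\dgon$ is the least number of chips that can be placed so that any vertex can be given a chip without creating debt. Minimizing this number over all refinements of the graph gives the \emph{stable divisorial gonality} $\sdgon$. The \emph{stable gonality} $\sgon$ of Cornelissen, Kato and Kool \cite{CKK} is the least degree with which a refinement maps harmonically to a tree.

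\paragraph{Known results} All three parameters are NP-hard to compute \cite{GSW}. Bodewes, Bodlaender, Cornelissen and van der Wegen \cite{BBCW} showed that for each of them, ``at most two'' can be decided in $O(n\log n+m)$ time, and they asked whether linear time is possible. They use systems of eight, eleven and twelve reduction rules on graphs with constraints. Each rule is shown to be safe, and completeness is derived from the treewidth bound of \cite{DG}. The non-local rules are then located by a dynamic data structure for monadic second order queries on a tree decomposition.

The structure that we exploit is largely known. Baker and Norine showed that bridges may be contracted, and that a two-edge-connected graph of genus at least two is hyperelliptic exactly when it has an involution whose quotient is a tree \cite[Corollary 5.11 and Theorem 5.12]{BN}. They also showed that this involution acts as $-1$ on harmonic $1$-forms, which means that it reverses all cycles. Chan \cite{Chan} extended the characterization to metric graphs, including those with bridges, and Caporaso \cite[Section 4]{Caporaso} studied the effect of removing vertices of degree two. Ears were brought into the subject by Corey \cite{Corey}. Building on Eppstein \cite{Eppstein}, he constructs specially adapted nested ear decompositions to prove an excluded minor theorem for tropical curves of hyperelliptic type.

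\paragraph{Our results} We prove the main theorem of \cite{BBCW} with a linear running time.

\begin{theoremintro}[=Theorem \ref{thm:time}]\label{thm:intro}
For a multigraph $G$ with $n$ vertices and $m$ edges, each of the statements $\dgon(G)\le2$, $\sgon(G)\le2$ and $\sdgon(G)\le2$ can be decided in $O(n+m)$ time.
\end{theoremintro}

Our contribution is the observation that an \emph{arbitrary} ear decomposition displays the involution, so that nothing has to be searched for. This gives the test of Section \ref{sec:dgon}. Sections \ref{sec:sgon} and \ref{sec:sdgon} reduce the two stable notions to the same test. Lemmas \ref{lem:core}, \ref{lem:fire}, \ref{lem:cut} and \ref{lem:mirror} follow arguments of \cite{BN}, the lemmas of Section \ref{sec:sgon} adapt ideas of \cite{BN,Caporaso,Chan}, and Lemma \ref{lem:ears} is Schmidt's chain decomposition \cite{Schmidt}. We prove all of these in full. The only outside result we use is that the bridges of a graph can be found in $O(n+m)$ time \cite{Tarjan,Schmidt}.

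\paragraph{Application to detecting special involutions} Since the test constructs the involution, the application in \cite{BBCW} comes with it. As in \cite{BN}, it concerns graphs without loops.

\begin{corintro}[=Corollary \ref{cor:involution}]\label{cor:intro}
Given a loopless two-edge-connected graph, one can in $O(n+m)$ time find an involution whose quotient is a tree, or determine that there is none.
\end{corintro}

\section{Preliminaries}

Graphs are finite and non-empty, and may have loops and parallel edges. \emph{They are connected until Section \ref{sec:alg}.} The gonality of a disconnected graph, in each sense, is the sum over its components. A loop is a cycle of length one, and two parallel edges form a cycle of length two. A \emph{bridge} is an edge on no cycle. A connected graph without bridges is \emph{two-edge-connected}; this includes the single vertex. We write $G^-$ for $G$ with its loops deleted.

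An automorphism of a loopless graph permutes both its vertices and its edges. It is an \emph{involution} if its square is the identity. The vertices of the \emph{quotient} $G/\sigma$ by an involution $\sigma$ are the vertex orbits. Its edges are the orbits of those edges whose ends lie in different orbits.

\subsection{Divisorial Gonality}

A \emph{divisor} is a formal sum $D=\sum_v D(v)\,v$ of vertices with integer coefficients. Its \emph{degree} is $\sum_v D(v)$, and it is \emph{effective} if all $D(v)\ge0$. For $f\colon V\to\Z$ put
\[
\Delta f=\sum_{uv\in E}\bigl(f(u)-f(v)\bigr)(u-v).
\]
Two divisors are \emph{equivalent}, written $D\sim D'$, if $D-D'=\Delta f$ for some $f$. \emph{Firing} a set $A\subseteq V$ replaces $D$ by $D-\Delta\one_A$. An effective divisor \emph{reaches} $v$ if it is equivalent to an effective divisor with a chip on $v$. The least degree of an effective divisor that reaches all vertices is $\dgon(G)$. Clearly $\dgon(G)=\dgon(G^-)$.

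In \cite{BBCW}, equivalence of effective divisors is defined by firing an increasing sequence of sets without creating debt. This is the same relation. Indeed, if $D-D'=\Delta f$, fire the sets $\{f\ge j\}$ for $j=\max f,\dots,\min f$. A vertex $v$ only gains chips before it is first fired and only loses chips from then on, so it always holds at least $\min(D(v),D'(v))$ chips.

\subsection{Stable Gonality and Stable Divisorial Gonality}

A \emph{refinement} of $G$ is obtained by repeatedly subdividing edges and attaching leaves. The minimum of $\dgon(H)$ over all refinements $H$ of $G$ is $\sdgon(G)$.

Let $T$ be a tree with at least one edge. A \emph{finite morphism} $\phi\colon H\to T$ sends vertices to vertices and each edge $uv$ to an edge $\phi(u)\phi(v)$, and gives each edge of $H$ a positive integer \emph{index}. In particular, $H$ is loopless. The morphism is \emph{harmonic} if each vertex $v$ has a number $m_\phi(v)$ with the following property: for every edge $e$ of $T$ at $\phi(v)$, the indices of the edges at $v$ that lie over $e$ sum to $m_\phi(v)$. The sum of all indices over an edge of $T$ then equals $\sum_{\phi(v)=t}m_\phi(v)$ for either end $t$ of that edge. So it does not depend on the edge, and it is called the \emph{degree} of $\phi$. The least degree of a finite harmonic morphism from a refinement of $G$ to a tree is $\sgon(G)$. Trees, including the single vertex, have stable gonality one.

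\subsection{Cores}

The \emph{core} $\core G$ is obtained from $G$ by contracting all bridges. It is two-edge-connected and has the same cycles as $G$. Attaching a leaf or subdividing a bridge does not change the core, while subdividing any other edge subdivides it in the core. Thus
\begin{equation}\label{eq:core}
\text{the cores of the refinements of $G$ are exactly the subdivisions of $\core G$.}
\end{equation}

\begin{lemma}\label{lem:core}
$\dgon(G)=\dgon(\core G)$.
\end{lemma}

\begin{proof}
Contract one bridge $uv$, and let $\pi$ be the induced map on divisors. If $A$ is the side of the bridge that contains $u$, then $\Delta\one_A=u-v$, and this divisor generates the kernel of $\pi$. Every $f$ is a multiple of $\one_A$ plus a function with equal values at $u$ and $v$. The latter are the functions on the contracted graph, and $\pi$ takes their image under $\Delta$ in $G$ to their image under $\Delta$ in that graph. Hence $D\sim D'$ if and only if $\pi D\sim\pi D'$. Moreover, $\pi$ preserves degrees, and maps the effective divisors with a chip on $w$ onto those with a chip on the image of $w$. So the contraction preserves $\dgon$.
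\end{proof}

\subsection{Ear Decompositions}

An \emph{ear decomposition} of a loopless graph is a partition of its edges into a cycle $P_1$ and \emph{ears} $P_2,\dots,P_g$. Here the ear $P_i$ is a walk $v_0v_1\dots v_\ell$ with $\ell\ge1$ distinct edges. Its ends lie in $G_{i-1}=P_1\cup\dots\cup P_{i-1}$ and may coincide, and its inner vertices are distinct and lie outside $G_{i-1}$. Each ear closes up to a cycle through $G_{i-1}$, so each $G_i$ is two-edge-connected. The single vertex has the empty decomposition.

\begin{lemma}\label{lem:ears}
Every loopless two-edge-connected graph has an ear decomposition, and one can be found in $O(n+m)$ time.
\end{lemma}

\begin{proof}
Take a depth-first search tree and mark its root. Every non-tree edge joins a vertex to one of its descendants. Visit the vertices $v$ in order of discovery. For each non-tree edge from $v$ to a descendant, walk down that edge and then climb the tree until a marked vertex is met, marking the vertices passed.

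The marked vertices always form a subtree containing the root, whose edges are the tree edges used so far. Every vertex $v$ other than the root is marked before its turn. Indeed, the edge to its parent is not a bridge, so some non-tree edge from a proper ancestor of $v$ into the subtree of $v$ has already been handled. Therefore the first walk is a cycle, the later ones are ears, and every edge is used exactly once.
\end{proof}

\section{The Ear Test for Divisorial Gonality}\label{sec:dgon}

In this section $G$ is loopless and two-edge-connected. By Lemma \ref{lem:core}, this is no restriction.

\subsection*{The Test}

\begin{definition}
An ear decomposition is \emph{symmetric} if some automorphism of $G$ reflects the cycle $P_1$ and maps every ear to the same ear traversed backwards.
\end{definition}

See Figure \ref{fig:ears}. A decomposition with $g\le1$ is always symmetric. For $g\ge2$ there is only one candidate for the automorphism, because it must reflect $P_1$ so as to exchange the ends of $P_2$.

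\begin{eartest}
If $g\le 1$, accept. Otherwise number the vertices $w_j$ of $P_1$ cyclically, modulo its length, and let $w_a,w_b$ be the ends of $P_2$. Define
\[
\tau(w_j)=w_{a+b-j}\ \text{ on } P_1,\qquad
\tau(v_j)=v_{\ell-j}\quad(0<j<\ell)\ \text{ on each ear } v_0\dots v_\ell.
\]
Accept if and only if $\tau(v_0)=v_\ell$ for every ear $v_0\dots v_\ell$.
\end{eartest}

These formulas define $\tau$ exactly once on each vertex, and $\tau^2$ is the identity. Extend $\tau$ to the edges by reflecting $P_1$ and reversing the order of the edges of each ear. Incidence can then fail only at the ends of the ears, which is what the test checks. So \emph{the test accepts exactly the symmetric decompositions}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=0pt,minimum size=4pt},line width=1pt]
\draw[gray,dashed,thin] (-.7,0) -- (7,0);
\node[v] (a) at (0,0) {};
\node[v,label=above:$w_a$] (x) at (1.6,.9) {};
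\node[v,label=below:$w_b$] (y) at (1.6,-.9) {};
\node[v] (p) at (3.2,.9) {};
\node[v] (q) at (3.2,-.9) {};
\node[v] (z) at (4.7,0) {};
\node[v] (r) at (6.2,.9) {};
\node[v] (s) at (6.2,-.9) {};
\draw (a) -- node[above left] {$P_1$} (x) -- (y) -- (a);
\draw[blue] (x) -- node[above] {$P_2$} (p) -- (q) -- (y);
\draw[red] (p) -- node[above] {$P_3$} (z) -- (q);
\draw[green!50!black] (z) -- node[above] {$P_4$} (r) -- (s) -- (z);
\end{tikzpicture}
\caption{A symmetric ear decomposition. The map $\tau$ is the reflection in the dashed line.}
\label{fig:ears}
\end{figure}

\begin{definition}
A \emph{mirror} of $G$ is an automorphism $\sigma$ that reverses every cycle: an oriented cycle that traverses an edge $e$ from $u$ to $v$ also traverses $\sigma e$ from $\sigma v$ to $\sigma u$.
\end{definition}

A mirror acts on each cycle as a reflection. It restricts to a mirror of every two-edge-connected subgraph that has an edge, since such a subgraph is a union of cycles. The identity is a mirror of the single vertex.

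The next theorem shows that the test is correct. We prove it after five short lemmas.

\begin{theorem}\label{thm:dgon}
Let $G$ be loopless and two-edge-connected, and fix any ear decomposition of $G$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dgon(G)\le2$.
\item $G$ has a mirror.
\item The ear decomposition is symmetric.
\item $G$ has an involution whose quotient is a tree.
\end{enumerate}
Moreover, every mirror is an involution whose quotient is a tree.
\end{theorem}

\subsection*{Soundness}

\begin{lemma}\label{lem:fold}
An automorphism $\sigma$ that reflects $P_1$ and reverses every ear is an involution, and $G/\sigma$ is a tree.
\end{lemma}

\begin{proof}
The square of $\sigma$ is the identity on each $P_i$. The quotient of $P_1$ is a path, possibly of length zero. An ear of length $\ell$ is folded in half, so it adds a pendant path of length $\lfloor\ell/2\rfloor$ to the quotient.
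\end{proof}

\begin{lemma}\label{lem:fire}
If $\sigma$ is an involution and $G/\sigma$ is a tree, then $\dgon(G)\le2$.
\end{lemma}

\begin{proof}
As $G$ is connected, it suffices to show that $u+\sigma u\sim v+\sigma v$ for every edge $e=uv$. If $v=\sigma u$, the two divisors are equal. Otherwise the orbit of $e$ is an edge of the tree. Let $A$ be the set of vertices lying over the side of that edge which contains the orbit of $u$. The edges leaving $A$ are $e$ and $\sigma e$, and they are distinct because $e$ is not a bridge. Firing $A$ turns $u+\sigma u$ into $v+\sigma v$.
\end{proof}

\subsection*{Completeness}

\begin{lemma}\label{lem:cut}
Let $D\ne D'$ be equivalent effective divisors of degree at most two. Then there is a set $A$ of vertices on which $D'$ vanishes, such that exactly two edges leave $A$ and $D$ is the sum of their ends in $A$. In particular, distinct vertices are not equivalent.
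\end{lemma}

\begin{proof}
Write $D-D'=\Delta f$, and let $A$ be the set on which $f$ is maximal. As $f$ is not constant, at least two edges leave $A$. If $c(a)$ of them start at $a\in A$, then $D(a)-D'(a)=(\Delta f)(a)\ge c(a)$. Hence
\[
2\ \ge\ \sum_{a\in A}D(a)\ \ge\ \sum_{a\in A}D'(a)+\sum_{a\in A}c(a)\ \ge\ 2 .
\]
Equality holds throughout, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:mirror}
If $\dgon(G)\le2$, then $G$ has a mirror.
\end{lemma}

\begin{proof}
Let $D$ be an effective divisor of degree two that reaches all vertices. For every vertex $v$ there is a vertex $\sigma v$ with $D\sim v+\sigma v$. It is unique by Lemma \ref{lem:cut}, so $\sigma\sigma v=v$.

Let $e=uv$ be an edge. If $v=\sigma u$, put $\sigma e=e$. Otherwise apply Lemma \ref{lem:cut} to $u+\sigma u$ and $v+\sigma v$. The resulting set $A$ contains $u$ and $\sigma u$, but neither $v$ nor $\sigma v$. So $e$ is one of the two edges leaving $A$, and the other, $e'$, joins $\sigma u$ to some $w\notin A$. Firing $A$ gives $D\sim v+w$, whence $w=\sigma v$. Now $e$ and $e'$ are the only edges between the orbits $\{u,\sigma u\}$ and $\{v,\sigma v\}$, and we let $\sigma$ exchange them. This makes $\sigma$ an automorphism.

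An oriented cycle that traverses $e$ from $u$ to $v$ also traverses $\sigma e$ from $\sigma v$ to $\sigma u$. In the first case this is the same statement. In the second case the cycle leaves $A$ through $e$, and can only return through $e'$.
\end{proof}

\begin{lemma}\label{lem:reverse}
A mirror reflects $P_1$ and reverses every ear.
\end{lemma}

\begin{proof}
A mirror reflects the cycle $P_1$. It preserves every $G_i$, and hence the edge set of every ear $P_i=v_0\dots v_\ell$. Since $P_i$ is part of a cycle, its image is a walk that uses each edge of $P_i$ in the backward direction. This walk starts in $G_{i-1}$, so it is $v_\ell\dots v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dgon}]
For a single vertex all statements hold. Otherwise Lemmas \ref{lem:mirror}, \ref{lem:reverse}, \ref{lem:fold} and \ref{lem:fire} give (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a). The last claim follows from Lemmas \ref{lem:reverse} and \ref{lem:fold}.
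\end{proof}

\section{The Ear Test for Stable Gonality}\label{sec:sgon}

A graph has infinitely many refinements, but we will see that only one graph has to be tested.

Let $K$ be two-edge-connected, possibly with loops, which count twice towards the degree. If $K$ has a vertex of degree at least three, its edges split uniquely into \emph{threads}. These are the paths, possibly closed, whose ends have degree at least three and whose inner vertices have degree two.

\begin{definition}
For $k\ge2$, the graph $K^{[k]}$ is obtained from $K$ by replacing every thread by a thread of length $k$ with the same ends. If $K$ is a cycle, $K^{[k]}$ is the cycle of length $k$. If $K$ has no edges, $K^{[k]}=K$.
\end{definition}

The graph $K^{[k]}$ is loopless and two-edge-connected, and does not depend on the lengths of the threads of $K$.

\begin{theorem}\label{thm:sgon}
For a connected graph $G$, the following are equivalent.
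\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sgon(G)\le2$.
\item $G$ has a loopless refinement $H$ with $\dgon(H)\le2$.
\item $\dgon\bigl(\core G^{[2]}\bigr)\le2$.
\end{enumerate}
\end{theorem}

\begin{example}
The following graph $G$ is taken from \cite{BBCW}. Start with a triangle $P_1$ on $u,v,w$, and attach a triangle $P_2$ at $u$ and a triangle $P_3$ at $v$. The ear $P_2$ forces $\tau(u)=u$, so $\tau(v)=w$ and the test fails at $P_3$. Thus $\dgon(G)>2$. In $G^{[2]}$ the vertices $u$ and $v$ are opposite on a cycle of length four, so $\tau$ fixes both and the test accepts. Thus $\sgon(G)\le2$.
\end{example}

\subsection*{Soundness}

\begin{lemma}\label{lem:threads}
If $K$ is loopless and two-edge-connected with $\dgon(K)\le2$, then $\dgon(K^{[k]})\le2$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:dgon}, it suffices to turn a mirror of $K$ into a mirror of $K^{[k]}$. Cycles and the single vertex always have one. In the other cases, the mirror of $K$ permutes the vertices of degree at least three and the oriented threads. All threads of $K^{[k]}$ have equal length, so the same permutations define an automorphism of $K^{[k]}$. It is a mirror, because the oriented cycles of the two graphs are the same concatenations of oriented threads.
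\end{proof}

\begin{lemma}\label{lem:morphism}
If $H$ is loopless and $\dgon(H)\le2$, then $\sgon(H)\le2$.
\end{lemma}

\begin{proof}
\emph{Leaves.} Deleting a leaf preserves $\dgon$, by Lemma \ref{lem:core}. Attaching a leaf at a vertex $u$ does not increase $\sgon$: given a harmonic morphism $\phi$ from a refinement to a tree, attach a leaf at $\phi(u)$, and over it attach a leaf at each $w\in\phi^{-1}(\phi(u))$ by an edge of index $m_\phi(w)$. As the single vertex has stable gonality one, we may assume that all degrees in $H$ are at least two.

\emph{Bridges.} By Lemma \ref{lem:core} and Theorem \ref{thm:dgon}, the core $\core H$ has a mirror $\sigma$. Let $b$ be a bridge of $H$, and extend it to a maximal path of bridges. Since $H$ has no leaves, both ends of this path lie on cycles. These two cycles are on opposite sides of $b$, so in $\core H$ they meet exactly in the vertex to which $b$ is contracted. As $\sigma$ preserves both cycles, it fixes this vertex.

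Each component of $H$ minus its bridges is a single vertex or embeds in $\core H$ as a two-edge-connected subgraph with an edge. In the latter case $\sigma$ restricts to a mirror of the component, and we just saw that it fixes all ends of bridges there. These mirrors and the identity on the bridges therefore form an involution of $H$, again called $\sigma$. The quotient of each component is a tree by Theorem \ref{thm:dgon}, and the bridges join the components in the pattern of a tree. So $H/\sigma$ is a tree.

\emph{The morphism.} Suppose that an edge $e$ joins $u$ to $\sigma u$. It is not a bridge, and a cycle that traverses $e$ from $u$ to $\sigma u$ also traverses $\sigma e$ from $u$ to $\sigma u$. Hence $\sigma e=e$. Subdivide every such edge by a new vertex fixed by $\sigma$. This only adds leaves to the quotient, and now no edge has both ends in one orbit.

Let $\phi$ be the quotient map, with index two on the edges fixed by $\sigma$ and index one on all others. An edge of the tree at $\phi(v)$ is an orbit $\{e,\sigma e\}$ with $e$ incident to $v$. If $\sigma v=v$, the whole orbit is incident to $v$, and its indices sum to two. If $\sigma v\ne v$, then $\sigma e$ is not incident to $v$, since otherwise $e$ would join $v$ to $\sigma v$. In that case $\sigma e\neq e$, and the sum at $v$ is one. So $\phi$ is harmonic, and its degree is two.
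\end{proof}

\subsection*{Completeness}

\begin{lemma}\label{lem:pullback}
If $\phi\colon H\to T$ is a finite harmonic morphism of degree $d\le2$ to a tree, then $\dgon(H)\le d$.
\end{lemma}

\begin{proof}
For a vertex $t$ of $T$, let $D_t=\sum_{\phi(v)=t}m_\phi(v)\,v$. These divisors are effective of degree $d$, and every vertex of $H$ has a chip in one of them. Let $st$ be an edge of $T$, and let $A$ be the set of vertices over the side containing $s$. Since $d\le2$, all edges over $st$ have the same index $r$. Harmonicity gives $D_s-D_t=r\,\Delta\one_A$. Hence all $D_t$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sgon}]
Lemma \ref{lem:pullback} gives (a)$\Rightarrow$(b). Lemma \ref{lem:morphism} gives (b)$\Rightarrow$(a), as a refinement of $H$ is a refinement of $G$.

Assume (b). By \eqref{eq:core} we have $\core H^{[2]}=\core G^{[2]}$, so Lemmas \ref{lem:core} and \ref{lem:threads} give (c). Conversely, assume (c). By Lemma \ref{lem:threads}, $\dgon(\core G^{[k]})\le2$ for all $k\ge2$. For large $k$ this graph is a subdivision of $\core G$, so by \eqref{eq:core} it is the core of a refinement $H$ of $G$. Then $H$ is loopless because its core is, and $\dgon(H)\le2$ by Lemma \ref{lem:core}.
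\end{proof}

\section{The Ear Test for Stable Divisorial Gonality}\label{sec:sdgon}

For the value two, the stable notions differ only in their treatment of loops.

\begin{theorem}\label{thm:sdgon}
A connected graph $G$ has $\sdgon(G)\le2$ if and only if $\sgon(G^-)\le2$.
\end{theorem}

\begin{proof}
If $\sgon(G^-)\le2$, then Theorem \ref{thm:sgon} gives a refinement of $G^-$ of divisorial gonality at most two. Putting the loops back gives such a refinement of $G$.

Conversely, let $H$ be a refinement of $G$ with $\dgon(H)\le2$. By Lemma \ref{lem:core} and Theorem \ref{thm:dgon}, the graph $(\core H)^-$ has a mirror. By \eqref{eq:core}, it contains a subdivision $K$ of $(\core G)^-$, which is the core of $G^-$. Being a two-edge-connected subgraph, $K$ has a mirror too, so $\dgon(K)\le2$. By \eqref{eq:core} again, $K$ is the core of a refinement of $G^-$. This refinement is loopless, so Lemma \ref{lem:core} and Theorem \ref{thm:sgon} give $\sgon(G^-)\le2$.
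\end{proof}

\section{Algorithms}\label{sec:alg}

We now allow disconnected graphs and put the pieces together.

\begin{theorem}[=Theorem \ref{thm:intro}]\label{thm:time}
For a multigraph $G$ with $n$ vertices and $m$ edges, each of the statements $\dgon(G)\le2$, $\sgon(G)\le2$ and $\sdgon(G)\le2$ can be decided in $O(n+m)$ time.
\end{theorem}

\begin{proof}
\textsc{Step 1.} If $G$ is disconnected, accept exactly when $G$ (for $\sgon$) or $G^-$ (for $\dgon$ and $\sdgon$) consists of two trees, and stop.

To see that this is correct, note that there must be two components, each of gonality one. By Lemmas \ref{lem:core} and \ref{lem:cut}, a connected graph $C$ has $\dgon(C)=1$ exactly when $\core C$ has one vertex, that is, when $C^-$ is a tree. By \eqref{eq:core}, the same criterion holds for $\sdgon(C)=1$. If $\sgon(C)=1$, then by Lemma \ref{lem:pullback} some loopless refinement of $C$ has divisorial gonality one. That refinement is a tree, and hence so is $C$.

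\medskip\noindent\textsc{Step 2.} For connected $G$, construct the loopless two-edge-connected graph
\[
K=\core{G^-}\ \text{ for }\dgon,\qquad
K=\core G^{[2]}\ \text{ for }\sgon,\qquad
K=\bigl(\core{G^-}\bigr)^{[2]}\ \text{ for }\sdgon .
\]
To form a core, find the bridges, label the components of the forest they form, and relabel the ends of the other edges. To replace the threads, walk along each of them once. This takes $O(n+m)$ time, and $K$ has at most $2m$ edges. By Lemma \ref{lem:core} and Theorems \ref{thm:sgon} and \ref{thm:sdgon}, the answer is positive if and only if $\dgon(K)\le2$.

\medskip\noindent\textsc{Step 3.} Compute an ear decomposition of $K$ by Lemma \ref{lem:ears}, and run the ear test. The test makes one assignment per vertex and one comparison per ear. By Theorem \ref{thm:dgon}, it accepts if and only if $\dgon(K)\le2$.
\end{proof}

\begin{corollary}[=Corollary \ref{cor:intro}]\label{cor:involution}
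Given a loopless two-edge-connected graph, one can in $O(n+m)$ time find an involution whose quotient is a tree, or determine that there is none.
\end{corollary}

\begin{proof}
Apply Step 3 to the graph itself. If the test rejects, there is no such involution by Theorem \ref{thm:dgon}. If it accepts and $g\ge2$, then $\tau$ is one by Lemma \ref{lem:fold}. For a cycle take any reflection, and for the single vertex take the identity.
\end{proof}

\section{Conclusion}

One test on one ear decomposition recognizes hyperelliptic graphs in all three senses. It runs in linear time, which answers question (a) in the conclusion of \cite{BBCW}. The method depends on the fact that, with two chips, the position of one determines the position of the other. It therefore does not address their question about gonality three.

\end{document}
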